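\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}
\newcommand\G{\mathcal{G}}
\newcommand\ui{{\underline{i}}}
\newcommand\uj{{\underline{j}}}
\newcommand\uu{{\underline{u}}}
\newcommand\uv{{\underline{v}}}
\newcommand\uw{{\underline{w}}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Shrinking targets for IFS's with arbitrary overlaps]{Shrinking targets for IFS's with arbitrary overlaps: a dimension formula and a sharp dichotomy}
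\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the shrinking target sets of a $C^1$ weakly conformal IFS $S$, with no assumption on the overlaps or on the dimension of the attractor $K$. Their Hausdorff dimension is always the critical exponent of a series of Hausdorff contents. For self-similar IFS's on the line, we prove that the value $\dim_H(K)/\delta$ found by Hill--Velani and by Daviaud is correct if and only if the similarity dimension, computed after identifying exact overlaps, is at most $1$. In the opposite case we give a lower bound of optimal form, and we show that the natural candidate $\min\{1,\dim(S)/\delta\}$ can fail under exponential separation.
\end{abstract}

\maketitle

\section{Introduction}

Shrinking target problems ask for the size of the set of points that an orbit approaches infinitely often at a prescribed speed. Hill and Velani \cite{HV} introduced them as dynamical counterparts of the Jarn\'ik--Besicovitch theorem, and \cite{HHL} is a recent survey.

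Let $S=\{f_1,\dots,f_m\}$ be a $C^1$ weakly conformal iterated function system (IFS) on $\R^d$ with attractor $K$. Put $\Lambda=\{1,\dots,m\}$ and $\Lambda^*=\bigcup_{k\ge0}\Lambda^k$, and let $f_\ui=f_{i_1}\circ\dots\circ f_{i_k}$ for $\ui=(i_1,\dots,i_k)$. For $x_0\in K$ and $\delta\ge1$, we consider
\[
W(x_0,\delta)=\limsup_{\ui\in\Lambda^*}B\big(f_\ui(x_0),|f_\ui(K)|^\delta\big).
\]
For conformal systems with the open set condition one has \cite{HV,AB}
\begin{equation}\label{classical}
\dim_H W(x_0,\delta)=\frac{\dim_H(K)}{\delta}.
\end{equation}
Daviaud \cite{Dav} proved \eqref{classical} for every weakly conformal IFS such that $\dim_H(K)$ equals the conformality dimension $\dim(S)$. This hypothesis excludes exact overlaps, and it cannot hold when $\dim(S)>d$. Outside it, the results we know of concern typical parameters or special arithmetic families \cite{PR,Baker,Dav26}.

In this article we remove the hypothesis. Theorem \ref{general} determines $\dim_H W(x_0,\delta)$ for every weakly conformal IFS, in terms of Hausdorff contents of finite unions of balls. Our main result, Theorem \ref{line}, decides when \eqref{classical} holds for a self-similar IFS on $\R$. Let $\dim^*(S)$ be the similarity dimension computed by counting distinct maps instead of words. If $\dim^*(S)\le1$, then \eqref{classical} holds for all $\delta\geq 1$. If $\dim^*(S)>1$, then it fails for all $\delta>1$, because for some $c>0$
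\begin{equation}\label{introlow}
\dim_H W(x_0,\delta)\ge\frac{1+c\min\{1,\delta-1\}}{\delta}.
\end{equation}
No separation or arithmetic condition is required. In the second case one would expect the dimension to be $\min\{1,\dim^*(S)/\delta\}$. Theorem \ref{examples} disproves this, even under Hochman's exponential separation condition \cite{Hoc}. It also shows that \eqref{introlow} can be an equality for all $\delta$, with $c$ arbitrarily small and $\dim^*(S)$ arbitrarily large.

We use the recent solution of the exact overlaps conjecture, obtained independently in \cite{OAI} and \cite{KK}. It describes the points $f_\ui(x_0)$ at the scale $|f_\ui(K)|$, whereas \eqref{introlow} is a statement about the much smaller scale $|f_\ui(K)|^\delta$. The key tool for reaching that scale is Proposition \ref{key}, an entropy bound for random polynomials evaluated at a given real number. Its proof follows an idea of Breuillard and Varj\'u \cite{BV1}: polynomials of degree $n$ that are very small at a point have a common root nearby. Their argument needs values of size $n^{-Cn}$, which is too small for our purpose. We reach values of size $C^{-n}$ by using the reverse Minkowski theory of Regev and Stephens-Davidowitz \cite{RS} and the slicing theorem of Klartag and Lehec \cite{KL}.

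\section{Definitions and main statements}

We first fix some notation. The closed ball of center $x$ and radius $r$ is $B(x,r)$. The diameter of a set $A$ is $|A|$ and its cardinality is $\#A$. Its $t$-dimensional Hausdorff content is
\[
\mathcal H^t_\infty(A)=\inf\Big\{\sum_n|B_n|^t:\ A\subset\bigcup_nB_n,\ B_n\text{ balls}\Big\}.
\]
For $\delta\ge1$ we write $\delta_*=\min\{1,\delta-1\}$.

\begin{definition}[\cite{FH}]
A $C^1$ IFS is a family $S=\{f_1,\dots,f_m\}$ of self-maps of a compact set $X\subset\R^d$ which extend to contracting $C^1$ diffeomorphisms from an open set $U\supset X$ into $U$. Its attractor is the unique non-empty compact set $K\subset X$ with $K=\bigcup_if_i(K)$. The IFS is \emph{weakly conformal} if
\[
\lim_{k\to\infty}\frac1k\max_{\ui\in\Lambda^k,\,x\in K}\log\big(\|f_\ui'(x)\|\,\|f_\ui'(x)^{-1}\|\big)=0,
\]
and \emph{self-similar} if the $f_i$ are similarities.
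\end{definition}

We always assume that $K$ is not a single point, and we write $r_\ui=|f_\ui(K)|$.

\begin{definition}
Let $\G=\{f_\ui:\ui\in\Lambda^*\}$ be the set of distinct maps generated by $S$. The \emph{conformality dimension} and the \emph{reduced dimension} of $S$ are
\[
\dim(S)=\inf\Big\{s:\sum_{\ui\in\Lambda^*}r_\ui^s<\infty\Big\},\qquad
\dim^*(S)=\inf\Big\{s:\sum_{g\in\G}|g(K)|^s<\infty\Big\}.
\]
\end{definition}

The number $\dim(S)$ is the zero of the pressure, as in \cite{Dav}. For a self-similar IFS it is the similarity dimension. One has $\dim^*(S)\le\dim(S)$, with equality if $S$ has no exact overlaps, that is, if $\ui\mapsto f_\ui$ is injective.

Our first result holds in every dimension.

\begin{theorem}\label{general}
Let $S$ be a $C^1$ weakly conformal IFS, $x_0\in K$ and $\delta\ge1$. For $n\ge0$, let $W_n$ be the union of the balls $B(f_\ui(x_0),r_\ui^\delta)$ with $2^{-n-1}<r_\ui\le2^{-n}$. Then
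\begin{equation}\label{formula}
\dim_HW(x_0,\delta)=\inf\Big\{t>0:\ \sum_{n\ge0}\mathcal H^t_\infty(W_n)<\infty\Big\}.
\end{equation}
Moreover,
\begin{equation}\label{bounds}
\frac{\dim_H(K)}{\delta}\le\dim_HW(x_0,\delta)\le\min\Big\{\dim_H(K),\frac{\dim^*(S)}{\delta}\Big\}.
\end{equation}
\end{theorem}

The lower bound in \eqref{bounds} is already contained in the proof given in \cite{Dav}. When $\dim_H(K)=\dim(S)$, the two bounds agree and give the dimension formula of that paper.

A self-similar IFS on $\R$ is called \emph{$R$-separated}, where $R\ge1$, if $|g(0)-h(0)|\ge|c|^R$ whenever $g\ne h$ in $\G$ have the same ratio $c$ and $|c|$ is small enough. By Liouville's inequality, an IFS with algebraic coefficients is $R$-separated for some $R$. An $R$-separated IFS without exact overlaps satisfies the exponential separation condition of \cite{Hoc}.

We can now state the main result.

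\begin{theorem}\label{line}
Let $S$ be any self-similar IFS on $\R$ and let $x_0\in K$. Then $\dim_H(K)=\min\{1,\dim^*(S)\}$, and the following hold.
\begin{enumerate}
\item If $\dim^*(S)\le1$, then $\dim_HW(x_0,\delta)=\dim_H(K)/\delta$ for every $\delta\ge1$.
\item If $\dim^*(S)>1$, there is $c=c(S)>0$ such that, for every $\delta\ge1$,
\[
\frac{1+c\,\delta_*}{\delta}\le\dim_HW(x_0,\delta)\le\min\Big\{1,\frac{\dim^*(S)}{\delta}\Big\}.
\]
\item If $\dim^*(S)>1$ and $S$ is $R$-separated, then $\dim_HW(x_0,\delta)=\dim^*(S)/\delta$ for every $\delta\ge R\dim^*(S)$.
\end{enumerate}
In particular, \eqref{classical} holds for one $\delta>1$ if and only if it holds for all $\delta\ge1$, if and only if $\dim^*(S)\le1$.
\end{theorem}

Without exact overlaps, the formula for $\dim_H(K)$ is proved in \cite{KK}, and item (1) then follows from \cite{Dav}. The main part of the theorem is the lower bound in item (2).

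\begin{remark}
Persson and Reeve \cite{PR} studied $S=\{\lambda x,\lambda x+1\}$ with $1/2<\lambda<1$. In our normalization, and for $\delta>\dim(S)$, they showed that the dimension lies between $1/\delta$ and $\dim(S)/\delta$. They proved that it equals $1/\delta$ for multinacci numbers and $\dim(S)/\delta$ for almost every $\lambda\in(1/2,2/3)$. By Theorem \ref{line}, their lower bound is strict for every $\lambda$ that is not a root of a non-zero polynomial with coefficients in $\{-1,0,1\}$. This includes every transcendental $\lambda$.
\end{remark}

The next theorem shows that item (2) cannot be improved. Fix integers $b\ge2$ and $\ell\ge1$, and positive integers $(N_i)_{i\ge1}$ with $N_{i+1}\ge2N_i$. For $1\le j\le\ell$ put $t_j=\sum_{i\equiv j\ (\mathrm{mod}\ \ell)}b^{-N_i}$, and consider
\begin{equation}\label{family}
S=\Big\{x\mapsto\frac{x+a+\epsilon_1t_1+\dots+\epsilon_\ell t_\ell}{b}:\ a\in\{0,\dots,b-1\},\ \epsilon_j\in\{0,1\}\Big\}.
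\end{equation}

\begin{theorem}\label{examples}
Let $\alpha=\log2/\log b$. The IFS \eqref{family} has no exact overlaps, and $\dim(S)=1+\ell\alpha$. Let $x_0\in K$ and $\delta\ge1$.
\begin{enumerate}
\item If $N_i=i!$, then $\dim_HW(x_0,\delta)=\dfrac{1+\alpha\delta_*}{\delta}$.
\item If $N_i=q^i$ for an integer $q\ge2$, then $S$ is $R$-separated for some $R$, and
\[
\dim_HW(x_0,\delta)\le\frac{1+\alpha\delta_*}{\delta}+\frac1q.
\]
\end{enumerate}
\end{theorem}

By item (1), the lower bound of Theorem \ref{line} has the right dependence on $\delta$, and $c$ cannot be bounded below in terms of $\dim^*(S)$. The case $b=2$, $\ell=1$ attains the upper bound. In item (2), the choice $b=4$, $\ell=1$, $q=10$ gives an exponentially separated IFS with $\dim(S)=3/2$ and
\[
\dim_HW(x_0,3/2)\le\tfrac{14}{15}<1=\min\Big\{1,\frac{\dim(S)}{3/2}\Big\}.
\]
Very well approximable translations were used for a related purpose in \cite{Baker2,BK}.

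\begin{remark}
Two questions remain open here. We prove the dichotomy of Theorem \ref{line} only for self-similar systems on the line. For algebraic parameters with $\dim^*(S)>1$, we obtain the value $\min\{1,\dim^*(S)/\delta\}$ only for large $\delta$, and we do not know whether it is correct for all $\delta>1$.
\end{remark}

Theorem \ref{general} is proved in Section \ref{sec-mass}. Section \ref{sec-ent} establishes the entropy bound, which is used in Section \ref{sec-line} to prove Theorem \ref{line}. Theorem \ref{examples} is proved in Section \ref{sec-ex}.

\section{Mass distribution and weakly conformal IFS's}\label{sec-mass}

In this section $S$ is weakly conformal, $x_0\in K$ and $\delta\ge1$. A random word always takes finitely many values, and estimates on it are uniform over these values.

\subsection{Geometric properties}

We use two results of Feng and Hu \cite[Theorem 2.13 and Lemma 5.4]{FH}. First, the box dimension of $K$ equals $\dim_H(K)$. Second, for every $c>1$ there is $D>0$ such that
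\[
D^{-1}c^{-k}r_\ui\|x-y\|\le\|f_\ui(x)-f_\ui(y)\|\le Dc^kr_\ui\|x-y\|\qquad(\ui\in\Lambda^k,\ x,y\in K).
\]
Since $\log(1/r_\ui)$ is comparable to $k$ for large $k$, this gives
\begin{equation}\label{dist}
\|f_\ui(x)-f_\ui(y)\|=r_\ui^{1+o(1)}\|x-y\|,\qquad r_{\ui\,\uj}=r_\ui^{1+o(1)}r_\uj,
\end{equation}
as $r_\ui\to0$, uniformly in $x,y\in K$ and $\uj\in\Lambda^*$. In particular, if $\ui$ is the shortest prefix of an infinite word with $r_\ui\le r$, then $r_\ui=r^{1+o(1)}$ as $r\to0$.

\begin{definition}
A random word $\uw$ is a \emph{$(\tau,r,C)$-block} if, for every $A\subset\R^d$,
\[
\PP\big(f_\uw(K)\cap A\ne\emptyset\big)\le C\max\{|A|,r\}^\tau.
\]
\end{definition}

\begin{lemma}\label{block}
Let $0<\tau<\dim_H(K)$. There is $C\geq1$ such that, for every small $r$, there is a $(\tau,r,C)$-block $\uw$ with $r_\uw=r^{1+o(1)}$.
\end{lemma}

\begin{proof}
By Frostman's lemma, there is a random point $x\in K$ such that $\PP(x\in B(y,\rho))\le C'\rho^\tau$ for all $y$ and $\rho$. Consider the words $\ui$ that satisfy $r_\ui\le r$ and have no proper prefix with this property. They are finite in number, and the sets $f_\ui(K)$ cover $K$. Let $\uw$ be the first of them with $x\in f_\uw(K)$. If $f_\uw(K)$ meets $A$, then $x$ is within $|A|+r$ of any fixed point of $A$.
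\end{proof}

\subsection{A lower bound for the dimension}

Mass transference principles \cite{BeV,Dav} start from a limsup set of full measure. The next statement only needs well spread orbit points along a sequence of scales, in the spirit of the Frostman type lemma of \cite{PR2}.

\begin{proposition}\label{mass}
Let $t>0$. Assume that there are numbers $\rho_j\to0$ and $C_j\ge1$, and random words $\uv_j$, such that $\log C_j=o(\log(1/\rho_j))$, $r_{\uv_j}=\rho_j^{1+o(1)}$, and
\begin{equation}\label{frost}
\PP\big(f_{\uv_j}(x_0)\in B(x,\rho)\big)\le C_j\rho^t\qquad\text{for all }x\in\R^d,\ \rho\ge\rho_j^\delta.
\end{equation}
Then $\dim_HW(x_0,\delta)\ge t$.
\end{proposition}

\begin{proof}
By \eqref{frost}, at least $\rho_j^{-t+o(1)}$ balls of radius $\rho_j$ are needed to cover $K$. Hence $t\le\dim_H(K)$. Fix $\eps>0$ and put $\tau=t/(1+\eps)$, so that Lemma \ref{block} applies.

Let $j$ be large and $r=\rho_j^{\delta(1+\eps)}$. Let $\uv'$ be the shortest prefix of a fixed coding of $x_0$ such that $\uw=\uv_j\uv'$ satisfies $r_\uw\le r$. Then $r_\uw=r^{1+o(1)}$ and $f_{\uv_j}(x_0)\in f_\uw(K)$. If $\rho=\max\{|A|,r\}\le1$, then \eqref{frost} and $\rho_j^{\delta t}=r^\tau$ give
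\[
\PP\big(f_\uw(K)\cap A\ne\emptyset\big)\le C_j\max\{2\rho,\rho_j^\delta\}^t\le2^tC_j\rho^\tau.
\]
So $\uw$ is a $(\tau,r,2^tC_j)$-block.

We now choose independent words $\uw_1,\uw_2,\dots$, where $\uw_k$ is a $(\tau,\eta_k,A_k)$-block with $r_{\uw_k}=\eta_k^{1+o(1)}$. For even $k$, we take the block just constructed, with an index $j=j_k$. For $\uw_{k-1}$ we take the block of Lemma \ref{block} at the scale defined by
\[
\log(1/\eta_{k-1})=\big((1+\log C_{j_k})\log(1/\rho_{j_k})\big)^{1/2}.
\]
If $j_k$ grows fast enough, then $\eta_k$ decreases and, along all integers $k$,
\begin{equation}\label{scales}
\log(1/\eta_{k-1})=o(\log(1/\eta_k)),\qquad\log A_k=o(\log(1/\eta_{k-1})).
\end{equation}
Put $\uu_k=\uw_1\cdots\uw_k$. By \eqref{dist}, \eqref{scales} and induction, $r_{\uu_k}=\eta_k^{1+o(1)}$. Let $z$ be the random point of $\bigcap_kf_{\uu_k}(K)$.

We claim that $z\in W(x_0,\delta)$. For even $k$, put $j=j_k$ and $\ui=\uu_{k-1}\uv_j$. Then $r_\ui=\rho_j^{1+o(1)}$. Both $z$ and $f_\ui(x_0)$ lie in $f_{\uu_k}(K)$, whose diameter is $\rho_j^{\delta(1+\eps)+o(1)}$. For large $k$ this is at most $r_\ui^\delta$, which proves the claim.

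Let $A$ be a ball with $\eta_k\le|A|<\eta_{k-1}$. If $z\in A$, then $f_{\uu_{k-1}}(K)$ and $f_{\uu_k}(K)$ both meet $A$. Given $\uu_{k-2}$, the set $K\cap f_{\uu_{k-2}}^{-1}(A)$ has diameter at most $\eta_{k-1}^{1-o(1)}$. So the first event has probability at most $A_{k-1}\eta_{k-1}^{\tau-o(1)}$. Given $\uu_{k-1}$, the set $K\cap f_{\uu_{k-1}}^{-1}(A)$ has diameter at most $|A|\eta_{k-1}^{-1-o(1)}$. So the second event has conditional probability at most $A_k(|A|\eta_{k-1}^{-1-o(1)})^\tau$. By \eqref{scales},
\[
\PP(z\in A)\le|A|^\tau\eta_{k-1}^{-o(1)}\le|A|^{\tau-o(1)}.
\]
The mass distribution principle gives $\dim_HW(x_0,\delta)\ge\tau$. It remains to let $\eps\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{general}}

Each $W_n$ involves finitely many words, so $W(x_0,\delta)=\limsup_nW_n$. If the series in \eqref{formula} converges at $t$, then $\mathcal H^t_\infty(W(x_0,\delta))=0$, and the dimension is at most $t$.

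If the series diverges at $t$, then $\mathcal H^t_\infty(W_n)\ge n^{-2}$ for infinitely many $n$. For such $n$, Frostman's lemma \cite[Theorem 8.8]{Mat} gives a random point $y\in W_n$ with $\PP(y\in B(x,\rho))\le Cn^2\rho^t$, where $C$ does not depend on $n$. Let $\uv$ be the first word in the definition of $W_n$ whose ball contains $y$. Since $\|y-f_\uv(x_0)\|\le2^{-\delta n}$, condition \eqref{frost} holds at the scale $2^{-n}$ with the constant $2^tCn^2$. By Proposition \ref{mass}, the dimension is at least $t$. This proves \eqref{formula}.

The blocks of Lemma \ref{block} satisfy \eqref{frost} with $t=\tau/\delta$, because $\max\{\rho,r\}\le\rho^{1/\delta}$ for $r^\delta\le\rho\le1$. This gives the lower bound in \eqref{bounds}. Finally, $W(x_0,\delta)\subset K$, and each $g\in\G$ is represented by finitely many words. Hence $W(x_0,\delta)=\limsup_{g\in\G}B(g(x_0),|g(K)|^\delta)$, and the upper bound follows. \qed

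\section{Entropy of random polynomials at exponential scales}\label{sec-ent}

\subsection{Entropy at a given scale}

Let $H$ denote Shannon entropy and $h$ differential entropy. Let $X$ be a real random variable with finitely many values and $G$ an independent standard Gaussian. Following \cite{BV2}, put
\[
H_r(X)=h(X+rG)-h(rG).
\]
This is the mutual information between $X$ and $X+rG$. For independent $X,Y,Z$ and $0<r<r'$, the following standard properties hold.
\begin{itemize}
\item[(H1)] $0\le H_{r'}(X)\le H_r(X)\le H(X)$ and $H_r(X)\le H_r(X+Y)$. Also, $H_{|c|r}(cX+c')=H_r(X)$ for constants $c\ne0$ and $c'$.
\item[(H2)] $H_r(X)\le\frac12\log(1+\mathrm{Var}(X)/r^2)$, and $|H_r(X)-H(\lfloor X/r\rfloor)|$ is bounded by an absolute constant.
\item[(H3)] $H_r(X+Y+Z)-H_r(X+Y)\le H_r(X+Z)-H_r(X)$.
\item[(H4)] $H_r(X)-H_{r'}(X)\le H_r(X+Y)-H_{r'}(X+Y)$.
\end{itemize}
Property (H1) follows from data processing, and the first part of (H2) from the maximality of Gaussian entropy. For the second part, note that $H(\lfloor X/r\rfloor\mid X+rG)$ is bounded, and so is the mutual information given $\lfloor X/r\rfloor$. Properties (H3) and (H4) are cases of the Kaimanovich--Vershik inequality for differential entropy \cite{Mad},
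\[
h(U+V+V')+h(U)\le h(U+V)+h(U+V')\qquad(U,V,V'\text{ independent}).
\]
In both cases $U=X+rG$, and for (H4) one takes $V'$ Gaussian of variance $r'^2-r^2$.

The aim of this section is the following result.

\begin{proposition}\label{key}
There is an absolute constant $\theta_0>0$ with the following property. Let $0<\theta<\theta_0$, $t\in\R$ and $k=\lceil\theta^{-10}\rceil$. Let $Y_n=\sum_{i=0}^{n-1}a_i\theta^i$, where the $a_i$ are independent with the binomial law $\mathcal B(k,1/2)$, and let $Y_n'$ be an independent copy of $Y_n$. Assume that
\begin{equation}\label{small}
\limsup_{n\to\infty}\frac1nH_{\theta^{Rn}}(Y_n+tY_n')\le\log\frac1\theta\qquad\text{for every }R\ge1.
\end{equation}
Then $\theta$ is algebraic and $t\in\Q(\theta)$.
\end{proposition}

\subsection{Dense sublattices}

Let $\Gamma$ be a lattice in a Euclidean space. For a subgroup $L\subset\Gamma$, let $\det L$ be its covolume in its span, with $\det\{0\}=1$. We call $L$ \emph{primitive} if it contains every point of $\Gamma$ in its span. Then $\Gamma/L$ is a lattice for the quotient norm, of covolume $\det\Gamma/\det L$. For $s>0$ put
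\[
\Theta_s(\Gamma)=\sum_{x\in\Gamma}e^{-\pi\|x\|^2/s^2},\qquad\Phi_s(L)=\rk(L)\log s-\log\det L.
\]
We recall two classical inequalities (see \cite[Section 2]{RS} and \cite{Gra}):
\begin{gather}
\Theta_s(\Gamma)\le\Theta_s(L)\,\Theta_s(\Gamma/L)\quad\text{for primitive }L,\label{theta}\\
\Phi_s(L+L')+\Phi_s(L\cap L')\ge\Phi_s(L)+\Phi_s(L').\label{super}
\end{gather}
A lattice is \emph{stable} if it has covolume $1$ and all its sublattices have covolume at least $1$.

\begin{theorem}[\cite{RS,KL}]\label{cover}
There is an absolute constant $C_0$ such that every stable lattice of rank $n$ has covering radius at most $C_0\sqrt n$.
\end{theorem}

Indeed, Regev and Stephens-Davidowitz \cite[Section 6]{RS} bound this radius by a constant multiple of $L_n\sqrt n$, where $L_n$ is the largest isotropic constant of a symmetric convex body of dimension at most $n$. Klartag and Lehec \cite{KL} proved that $L_n$ is bounded. The next lemma is deduced by the Voronoi cell argument used in \cite{RS}.

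\begin{lemma}\label{reverse}
Let $C_1=\pi C_0^2$. Every lattice $\Gamma$ of rank $n$ satisfies
\[
\log\Theta_s(\Gamma)\le C_1n+\max_{L\subset\Gamma}\Phi_s(L).
\]
\end{lemma}

\begin{proof}
After scaling we may take $s=1$. We argue by induction on $n$, the case $n=0$ being trivial. Choose $L\ne\{0\}$ minimizing $a=(\det L)^{1/r}$, where $r=\rk L$. Then $L$ is primitive and $a^{-1}L$ is stable.

Suppose $a\le1$. The Voronoi cell $V$ of $L$ is symmetric, has volume $a^r$, and lies in the ball of radius $C_0\sqrt r$. Therefore
\[
1=\sum_{x\in L}\int_Ve^{-\pi\|x+y\|^2}dy\ge\sum_{x\in L}e^{-\pi\|x\|^2}\int_Ve^{-\pi\|y\|^2}dy\ge\Theta_1(L)\,a^re^{-C_1r}.
\]
Thus $\log\Theta_1(L)\le C_1r+\Phi_1(L)$. By induction, there is $L'\supset L$ such that $\log\Theta_1(\Gamma/L)\le C_1(n-r)+\Phi_1(L')-\Phi_1(L)$. We conclude by \eqref{theta}.

Suppose $a>1$. The previous computation, applied to $a^{-1}L$, gives $\Theta_1(L)\le\Theta_1(a^{-1}L)\le e^{C_1r}$. Every $L'\supset L$ has $\det L'\ge a^{\rk L'}\ge\det L$. So by induction $\Theta_1(\Gamma/L)\le e^{C_1(n-r)}$. We conclude by \eqref{theta}, since $\Phi_1(\{0\})=0$.
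\end{proof}

The maximizers of $\Phi_s$ are primitive, and by \eqref{super} the sum of two of them is again a maximizer. So there is a largest one, which we denote by $\Gamma^s$. It is a term of the canonical filtration of $\Gamma$ \cite{Gra}, and it has the following well-known property.

\begin{lemma}\label{functor}
If $\iota:\Gamma_1\to\Gamma_2$ is an injective homomorphism that does not increase norms, then $\iota(\Gamma_1^s)\subset\Gamma_2^s$.
\end{lemma}

\begin{proof}
Put $L=\Gamma_1^s$, $L'=\Gamma_2^s$ and $M=L\cap\iota^{-1}(L')$, which is primitive in $L$. The map $L/M\to\iota L/\iota M$ does not increase quotient norms, so it does not increase the covolume. Hence $\Phi_s(\iota L)-\Phi_s(\iota M)\ge\Phi_s(L)-\Phi_s(M)\ge0$. Since $\iota M=\iota L\cap L'$, \eqref{super} gives $\Phi_s(\iota L+L')\ge\Phi_s(L')$. Therefore $\iota L+L'\subset L'$.
\end{proof}

We also need an elementary fact. We write $\Q[x]_{<r}$ and $\Z[x]_{<r}$ for the polynomials of degree less than $r$.

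\begin{lemma}\label{prog}
Let $V\subset\Q[x]$ be a subspace of dimension $r\ge1$ with $\dim(V+xV)\le r+1$. Then $V=Q\cdot\Q[x]_{<r}$ for some polynomial $Q$.
\end{lemma}

\begin{proof}
The case $r=1$ is clear, so let $r\ge2$. Comparing degrees shows that $xV'\not\subset V'$ for every non-zero finite-dimensional subspace $V'$. Hence $V_1=\{P\in V:xP\in V\}$ has dimension $r-1$. The subspace $V_1+xV_1$ of $V$ is larger than $V_1$, so it equals $V$. By induction $V_1=Q\cdot\Q[x]_{<r-1}$, and the result follows.
\end{proof}

\subsection{Proof of Proposition \ref{key}}

Put $\chi=\log(1/\theta)$ and $s=\sqrt k$, so that $\log s\ge5\chi$. Every atom of $\mathcal B(k,1/2)$ has mass at most $1/s$, hence $H(a_i)\ge\log s$. We take $\theta_0$ so small that $\chi\ge4(C_1+5)$. One more absolute condition on $\theta_0$ appears in Step 4.

\smallskip
\noindent\emph{Step 1: a lattice of approximate relations.}
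For $T\ge1$, let $\Gamma(n,T)$ be the group $\Z[x]_{<n}$ with the norm
\[
\|P\|_T^2=\|P\|_2^2+T^2P(\theta)^2,
\]
where $\|P\|_2$ is the Euclidean norm of the coefficients. Put $L(n,T)=\Gamma(n,T)^s$. By Lemma \ref{functor},
\begin{equation}\label{mono}
xL(n,T)\subset L(n+1,T),\qquad L(n,T)\subset L(n',T')\quad\text{if }n\le n',\ T'\le T.
\end{equation}
We claim that there is $n_0$ such that, for $n\ge n_0$ and $1\le T\le\theta^{-24n}$,
\begin{equation}\label{dense}
\rk L(n,T)\ge\tfrac34n,\qquad\det L(n,T)\le\theta^{-5n/4}.
\end{equation}

Let $A(x)=\sum_{i<n}a_ix^i$ and $Z=\lfloor TA(\theta)\rfloor$. By \eqref{small}, (H1) and (H2), we have $H(Z)\le n\chi+o(n)$, uniformly in $T$. Let $A'$ be a copy of $A$ that has the same value of $Z$ and is conditionally independent of $A$ given $Z$. Put $P=A-A'$. Then
\[
H(P)\ge H(P\mid A')=H(A\mid Z)\ge n\log s-n\chi-o(n).
\]
Moreover $T|P(\theta)|\le1$ and $\EE\|P\|_2^2\le4\sum_i\mathrm{Var}(a_i)=ns^2$. Gibbs' inequality gives
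\[
H(P)\le\log\Theta_s(\Gamma(n,T))+\pi s^{-2}\EE\|P\|_T^2\le\log\Theta_s(\Gamma(n,T))+\pi(n+1).
\]
By Lemma \ref{reverse}, for large $n$ the lattice $L=L(n,T)$ therefore satisfies
\[
(n-\rk L)\log s+\log\det L\le n(\chi+C_1+5)\le\tfrac54n\chi.
\]
Both terms on the left are non-negative, since $\|\cdot\|_T\ge\|\cdot\|_2$ and sublattices of $\Z^n$ have covolume at least $1$. This proves \eqref{dense}.

\smallskip
\noindent\emph{Step 2: a common root near $\theta$.}
Call $(n,T)$ \emph{admissible} if $n\ge n_0$ and $\theta^{-6n}\le T\le\theta^{-24n}$. Fix such a pair. Since $\rk L(n,T)>0$ and $\rk L(2n,T)\le2n$, there is $N\in[n,2n)$ with $\rk L(N+1,T)\le\rk L(N,T)+1$. By \eqref{mono}, Lemma \ref{prog} applies to the rational span of $L(N,T)$. This lattice is primitive, so Gauss' lemma gives
\[
L(N,T)=Q\cdot\Z[x]_{<r}
\]
for some $Q\in\Z[x]$. By \eqref{dense}, $r\ge3N/4$, and hence $\deg Q\le N/4$.

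Let $M(Q)\ge1$ be the Mahler measure of $Q$. For monic real $P$, Landau's inequality gives $\|QP\|_T\ge\|QP\|_2\ge M(QP)\ge M(Q)$. So every Gram--Schmidt vector of the basis $Q,xQ,\dots,x^{r-1}Q$ has norm at least $M(Q)$. The first one also has norm at least $T|Q(\theta)|$. Thus $\det L(N,T)$ is at least $M(Q)^r$ and at least $T|Q(\theta)|$. Since $T\ge\theta^{-3N}$, \eqref{dense} yields
\begin{equation}\label{Qbounds}
M(Q)\le\theta^{-5/3},\qquad|Q(\theta)|\le\theta^{7N/4}.
\end{equation}

Let $\Delta=\{z\in\mathbb C:0<|z|\le2\theta\}$. The lowest non-zero coefficient of $Q$ is an integer, so $M(Q)$ is at least the product of $|z|^{-1}$ over the roots $z$ of $Q$ in $\Delta$, counted with multiplicity. As $\theta<1/64$, we have $(2\theta)^{-2}>\theta^{-5/3}$. So there is at most one such root.

Every other root is at distance at least $\theta$ from $\theta$. If $Q$ had no root in $\Delta$, we would get $|Q(\theta)|\ge\theta^{N/4}$, contradicting \eqref{Qbounds}. Hence $Q$ has exactly one root $\eta(n,T)$ in $\Delta$. Then $|Q(\theta)|\ge\theta^{N/4}|\theta-\eta(n,T)|$, which gives
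\begin{equation}\label{close}
|\theta-\eta(n,T)|\le\theta^n.
\end{equation}

\smallskip
\noindent\emph{Step 3: $\theta$ is algebraic.}
Let $(n,T)$ and $(n',T')$ be admissible, with $n'\ge2n$ and $T'\le T$. Let $N,Q$ and $N',Q'$ be the corresponding objects from Step 2. By \eqref{mono}, $Q\in L(N,T)\subset L(N',T')$, so $Q'$ divides $Q$. By uniqueness of the root in $\Delta$, we get $\eta(n,T)=\eta(n',T')$.

Put $T_n=\theta^{-24n}$. For $n\ge n_0$, the pairs $(n,T_n)$, $(2n,T_{2n})$ and $(4n,T_n)$ are admissible. Hence
\[
\eta(n,T_n)=\eta(4n,T_n)=\eta(2n,T_{2n}).
\]
So $\eta(n,T_n)$ is constant along $n=2^jn_0$. By \eqref{close} it equals $\theta$, and $\theta$ is algebraic.

\smallskip
\noindent\emph{Step 4: $t\in\Q(\theta)$.}
By (H1), (H4) and (H2), with an absolute constant $C$,
\begin{align*}
H(Y_n)&\ge\sum_{i=0}^{n-1}\big(H_{\theta^i}(Y_n)-H_{\theta^{i-1}}(Y_n)\big)\ge n\big(H_1(a_0)-H_{1/\theta}(a_0)\big)\\
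&\ge n\Big(\tfrac12\log k-C-\tfrac12\log(1+k\theta^2/4)\Big)\ge n(\chi-C).
\end{align*}
For small enough $\theta_0$, this is at least $\frac34n\chi$.

By Liouville's inequality, there is $R_0\geq1$ with the following property for large $n$. If $P\in\Z[x]$ has degree at most $2n$ and coefficients bounded by $n^2$, then either $P(\theta)=0$ or $|P(\theta)|\ge\theta^{R_0n}$. Take $R=R_0+1$.

The pair $(Y_n,Y_n')$ has entropy at least $\frac32n\chi$. By \eqref{small} and (H2), for large $n$ it is not determined by $\lfloor\theta^{-Rn}(Y_n+tY_n')\rfloor$. So there are differences $y_n,y_n'$ of values of $Y_n$, not both zero, with
\[
|y_n+ty_n'|\le\theta^{Rn}.
\]
These numbers are bounded. By the choice of $R_0$, we have $y_n'\ne0$ and $|t+y_n/y_n'|\le\theta^n$. Moreover,
\[
y_ny_{n+1}'-y_{n+1}y_n'=(y_n+ty_n')y_{n+1}'-(y_{n+1}+ty_{n+1}')y_n'=O(\theta^{Rn}).
\]
By the choice of $R_0$ again, the left side vanishes for large $n$. So $y_n/y_n'\in\Q(\theta)$ is eventually constant, and it equals $-t$. \qed

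\section{Proof of Theorem \ref{line}}\label{sec-line}

In this section $f_j(x)=c_jx+b_j$ for $1\le j\le m$, and $c_\ui$ is the ratio of $f_\ui$.

\subsection{Variational principle and free subsystems}

\begin{definition}
A \emph{free subsystem} of $S$ is a pair $(\lambda,D)$, with $0<\lambda<1$ and $D\subset\R$ finite and non-empty, such that:
\begin{itemize}
\item the map $x\mapsto\lambda x+d$ belongs to $\G$ for every $d\in D$;
\item for each $n$, the $(\#D)^n$ sums $\sum_{i<n}\lambda^id_i$, with $d_i\in D$, are distinct.
\end{itemize}
Its \emph{dimension} is $\log\#D/\log(1/\lambda)$.
\end{definition}

\begin{proposition}\label{free}
For every $s<\dim^*(S)$, there is a free subsystem of dimension at least $s$.
\end{proposition}

\begin{proof}
We may assume $s>0$. It suffices to reach the dimension $s-O(\eps)$ for every $\eps>0$.

\smallskip
\noindent\emph{Step 1: many distinct maps given by balanced words.}
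Represent each $g\in\G$ by the lexicographically first of its shortest words. Let $\mathcal L$ be the set of these words. Every subword of a word of $\mathcal L$ is in $\mathcal L$. So the sums $Z_n=\sum_{\ui\in\mathcal L\cap\Lambda^n}|c_\ui|^s$ are submultiplicative. Since $\sum_nZ_n=\infty$, we have $Z_n\ge1$ for every $n$.

Let $\Sigma\subset\Lambda^\N$ be the subshift of sequences whose prefixes all lie in $\mathcal L$. Let $Z_n'$ be the part of $Z_n$ coming from prefixes of points of $\Sigma$. By K\"onig's lemma, for each $n$ there is $M$ such that any word of length $n$ that extends to a word of $\mathcal L\cap\Lambda^{n+M}$ is such a prefix. Hence $1\le Z_{Nn+M}\le(Z_n')^NZ_M$ for all $N$, and so $Z_n'\ge1$. Thus the potential $\omega\mapsto s\log|c_{\omega_1}|$ has non-negative pressure on $\Sigma$. An ergodic equilibrium state $\nu$ then has entropy at least $s\chi$, where $p_j=\nu([j])$ and $\chi=-\sum_jp_j\log|c_j|$.

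Let $\tau(\ui)\in\Z^m$ count the occurrences of each letter in $\ui$. Fix $\eps>0$ and let $n$ be large. The theorems of Birkhoff and Shannon--McMillan--Breiman and the pigeonhole principle give a set $\mathcal A\subset\mathcal L\cap\Lambda^n$ with the following properties:
\begin{itemize}
\item $\#\mathcal A\ge e^{(s\chi-\eps)n}$, and $\tau$ is constant on $\mathcal A$;
\item $\|\tau(\ui|_l)-lp\|\le\eps n$ for every $\ui\in\mathcal A$ and every prefix $\ui|_l$ of length $l\le n$.
\end{itemize}

\smallskip
\noindent\emph{Step 2: a height.}
If all the $c_j$ are algebraic, let $F$ be the number field they generate. Otherwise let $F=\Q(c_1,\dots,c_m,b_1,\dots,b_m)$, and view it as a function field in one variable in which some $c_j$ is non-constant. In both cases $F$ has absolute values $|\cdot|_v$ and weights $n_v>0$ satisfying the product formula $\sum_vn_v\log|y|_v=0$ for $y\ne0$. In both cases $|c_j|_v\ne1$ for some $j$ and $v$.

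Fix a basis of the $F$-span of the $b_j$. For $y$ in this span, let $\|y\|_v$ be the largest $v$-adic absolute value of its coordinates. Let $V$ be a finite set of places outside which $v$ is non-archimedean, $|c_j|_v=1$ and $\|b_j\|_v\le1$ for all $j$. For $\tau\in\R^m$ put
\[
\ell_v(\tau)=\sum_j\tau_j\log|c_j|_v,\qquad\mathrm{ht}(\tau)=\sum_{v\in V}n_v\max\{0,\ell_v(\tau)\}=\frac12\sum_{v\in V}n_v|\ell_v(\tau)|.
\]
Then $\mathrm{ht}$ is a non-zero seminorm. There are a basis vector $e_j$ and $\kappa>0$ such that
\begin{equation}\label{height}
\mathrm{ht}(p+ye_j)\ge\mathrm{ht}(p)+\kappa y\qquad\text{for all }y\ge0.
\end{equation}
Indeed, if $\mathrm{ht}(p)=0$, any $j$ with $\mathrm{ht}(e_j)>0$ will do. Otherwise, take a linear form $\varphi\le\mathrm{ht}$ with $\varphi(p)=\mathrm{ht}(p)>0$. Since $p$ has non-negative coordinates, $\varphi(e_j)>0$ for some $j$, and we take $\kappa=\varphi(e_j)$.

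\smallskip
\noindent\emph{Step 3: removing the exact overlaps.}
Let $N=\lceil A\eps n\rceil$, where the constant $A$ is chosen below. The maps $f_\ui\circ f_j^N$, $\ui\in\mathcal A$, have a common ratio $\lambda$. Their translation parts $d_\ui$ are distinct, and $d_\ui-d_\uj=f_\ui(0)-f_\uj(0)$. We have $f_\ui(0)=\sum_{l<n}c_{\ui|_l}b_{i_{l+1}}$. So by Step 1, every difference $y=d_\ui-d_\uj$ satisfies $\|y\|_v\le1$ for $v\notin V$, and
\begin{equation}\label{place}
\log\|y\|_v\le n\max\{0,\ell_v(p)\}+O(\eps n)\qquad(v\in V).
\end{equation}
The implied constants here and in \eqref{contra} depend only on $S$.

Suppose that two different strings of these maps have the same composition. After cancelling their common prefix, we get a finite relation $y=\sum_{i\ge1}\lambda^iy_i$, where $y\ne0$ and the $y_i$ are differences as above. If $|\lambda|_v\le1/2$, this relation gives $\|y\|_v\le2|\lambda|_v\max_i\|y_i\|_v$. Using \eqref{place} for the $y_i$ in that case, and for $y$ otherwise, we obtain for all $v\in V$
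\[
\log\|y\|_v\le n\max\{0,\ell_v(p)\}-\max\{0,-\log|\lambda|_v\}+O(\eps n).
\]
The product formula, applied to a non-zero coordinate of $y$, and \eqref{height} now give
\begin{equation}\label{contra}
0\le\sum_{v\in V}n_v\log\|y\|_v\le n\,\mathrm{ht}(p)-\mathrm{ht}(np+Ne_j)+O(\eps n)\le-\kappa N+O(\eps n).
\end{equation}
This is impossible if $A$ is large enough in terms of $S$ and $\kappa$.

So our maps generate a free semigroup. Since $\log(1/|\lambda|)=n\chi+O(\eps n)$, their pairwise compositions form a free subsystem, of ratio $\lambda^2$ and dimension at least $s-O(\eps)$.
\end{proof}

\subsection{From entropy to dimension}

For a free subsystem $(\theta,E)$, let $\xi_0,\xi_1,\dots$ be independent and uniform on $E$. Put
\[
X_n^E=\sum_{i<n}\theta^i\xi_i\qquad(n\le\infty).
\]
The law of $X_\infty^E$ is a self-similar measure supported in $K$. We use the following case of the exact overlaps theorem.

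\begin{theorem}[\cite{OAI}, {\cite[Theorem 1.1]{KK}}]\label{eoc}
The law of $X_\infty^E$ is exact dimensional, of dimension $\min\{1,\log\#E/\log(1/\theta)\}$.
\end{theorem}

\begin{lemma}\label{convert}
Let $(\theta,E)$ be a free subsystem of dimension at least $1$, and put $\chi=\log(1/\theta)$. Then $H_{\theta^n}(X_n^E)=n\chi+o(n)$. Moreover, if $1\le\delta'\le\delta$ and
\[
0<\gamma<\limsup_{n\to\infty}\frac{H_{\theta^{\delta'n}}(X_n^E)}{n\chi},
\]
then $\dim_HW(x_0,\delta)\ge\min\{1/\delta',\gamma/\delta\}$.
\end{lemma}

\begin{proof}
Write $X_n=X_n^E$, and let $\mu$ be the law of $X_\infty$. It has exact dimension $1$, hence entropy dimension $1$. Since $|X_\infty-X_n|=O(\theta^n)$, the first claim follows from (H2).

Let $I_n$ be the information function of $\lfloor\theta^{-\delta'n}X_n\rfloor$, that is, minus the logarithm of the probability of the observed value. Then $0\le I_n\le n\log\#E$. By (H2), there is $\gamma'>\gamma$ with $\EE I_n\ge\gamma'n\chi$ for infinitely many $n$. For these $n$, the events $\Omega_n=\{I_n\ge\gamma n\chi\}$ have probability at least some fixed $p>0$.

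Fix $0<\eps<1$. There are a constant $C$ and an event $\Omega$ of probability at least $1-p/2$ on which $\mu(B(X_\infty,\rho))\le C\rho^{1-\eps}$ for all $\rho>0$. Let $\PP_n$ be the probability conditioned on $\Omega\cap\Omega_n$. For $\theta^{\delta'n}\le\rho\le1$, the definition of $\Omega$ gives
\[
\PP_n(X_n\in B(x,\rho))\le C'\max\{\rho,\theta^n\}^{1-\eps}\le C'\rho^{(1-\eps)/\delta'}.
\]
For $\theta^{\delta n}\le\rho\le\theta^{\delta'n}$, the definition of $\Omega_n$ gives
\[
\PP_n(X_n\in B(x,\rho))\le\frac6p\,\theta^{\gamma n}\le\frac6p\,\rho^{\gamma/\delta}.
\]
Finally, $X_n+\theta^nx_0=f_\uv(x_0)$ for a random word $\uv$ with $r_\uv=\theta^n|K|$. We apply Proposition \ref{mass} and let $\eps\to0$.
\end{proof}

The next proposition shows that, when $\dim^*(S)>1$, some entropy always appears at an exponential scale below $\theta^n$.

\begin{proposition}\label{excess}
If $\dim^*(S)>1$, there are a free subsystem $(\theta,E)$ of dimension greater than $1$ and a number $R>1$ such that
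\[
\limsup_{n\to\infty}\frac1nH_{\theta^{Rn}}(X_n^E)>\log\frac1\theta.
\]
\end{proposition}

\begin{proof}
Assume the contrary. By Proposition \ref{free}, there is a free subsystem $(\lambda,D)$ with $\lambda\#D>1$. Choose $q\ge2$ so large that $\theta=\lambda^q$ satisfies $\theta<\theta_0$ and $\theta(\#D)^{q-1}>1$. Put $\chi=\log(1/\theta)$ and
\[
E_0=\lambda D+\lambda^2D+\dots+\lambda^{q-1}D.
\]
For every non-empty $D'\subset D$, the pair $(\theta,D'+E_0)$ is a free subsystem of dimension greater than $1$.

Let $B_n=\sum_{i<n}\theta^i\zeta_i$ and $A_n=\sum_{i<n}\theta^i\epsilon_i$, where all the digits are independent, $\zeta_i$ is uniform on $E_0$, and $\epsilon_i$ is uniform on $\{0,1\}$. Take $d,d'\in D$ and $e=d'-d$. Up to translations, $B_n$ has the law of $X_n^{d+E_0}$, and $B_n+eA_n$ has the law of $X_n^{\{d,d'\}+E_0}$. Lemma \ref{convert}, (H1) and our assumption give, for every $R>1$,
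\begin{equation}\label{sat}
n\chi-o(n)\le H_{\theta^{Rn}}(B_n)\le H_{\theta^{Rn}}(B_n+eA_n)\le n\chi+o(n).
\end{equation}
So adding $eA_n$ to $B_n$ increases the entropy by $o(n)$ only.

Let $e,e'\in D-D$ with $e\ne0$, and let $k,Y_n,Y_n'$ be as in Proposition \ref{key}. The variable $eY_n+e'Y_n'$ is a sum of $k$ copies of $eA_n$ and $k$ copies of $e'A_n$, all independent. We take it independent of $B_n$. Applying (H3) repeatedly and using \eqref{sat}, we get
\[
H_{\theta^{Rn}}(eY_n+e'Y_n')\le H_{\theta^{Rn}}(B_n+eY_n+e'Y_n')\le H_{\theta^{Rn}}(B_n)+2k\cdot o(n)\le n\chi+o(n).
\]
As $R$ is arbitrary, (H1) shows that \eqref{small} holds with $t=e'/e$. By Proposition \ref{key}, $\theta$ is algebraic and $D-D\subset e\,\Q(\theta)$.

Thus $\lambda$ is algebraic. Every difference of two values of $B_n$ has the form $e\sum_{i<qn}u_i\lambda^i$, with the $u_i$ in a fixed finite subset of $\Q(\lambda)$. By Liouville's inequality, distinct values of $B_n$ are at least $\theta^{Rn}$ apart, for some $R>1$ and all large $n$. By freeness and (H2),
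\[
H_{\theta^{Rn}}(B_n)=n\log\#E_0+O(1).
\]
Since $\log\#E_0>\chi$, this contradicts \eqref{sat}.
\end{proof}

\subsection{Proof of Theorem \ref{line}}

Proposition \ref{free} and Theorem \ref{eoc} give $\dim_H(K)\ge\min\{1,\dim^*(S)\}$. The reverse inequality follows from \eqref{bounds} with $\delta=1$. Item (1), the upper bounds in items (2) and (3), and the case $\delta=1$ of item (2) now follow from \eqref{bounds}.

We prove the lower bound in item (2) for $\delta>1$. Let $(\theta,E)$ and $R$ be given by Proposition \ref{excess}. Write $X_n=X_n^E$ and $\chi=\log(1/\theta)$. By Lemma \ref{convert}, there is $c_0>0$ such that
\begin{equation}\label{gain}
H_{\theta^{Rn}}(X_n)-H_{\theta^n}(X_n)\ge c_0n\chi\qquad\text{for infinitely many }n.
\end{equation}
Put $\delta'=1+\delta_*/2$, so that $1<\delta'\le\min\{3/2,\delta\}$, and let
\[
g=\limsup_{N\to\infty}\frac{H_{\theta^{\delta'N}}(X_N)-H_{\theta^N}(X_N)}{N\chi}.
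\]

For large $n$, define $N_0=n$ and $N_{j+1}=\lfloor\delta'N_j\rfloor$. Let $J$ be the first index with $N_J\ge Rn$. Then $J$ stays bounded as $n\to\infty$, and $N_J\le\frac32Rn$. Since $(\delta'-1)N_j\le N_{j+1}-N_j+1$, we have $\sum_{j<J}N_j\le2Rn/(\delta'-1)$. Each $X_{N_j}$ is the sum of $X_n$ and an independent variable. So (H1) and (H4) give
\begin{align*}
H_{\theta^{Rn}}(X_n)-H_{\theta^n}(X_n)
&\le\sum_{j<J}\big(H_{\theta^{\delta'N_j}}(X_n)-H_{\theta^{N_j}}(X_n)\big)\\
&\le\sum_{j<J}\big(H_{\theta^{\delta'N_j}}(X_{N_j})-H_{\theta^{N_j}}(X_{N_j})\big)
\le(g+o(1))\frac{2Rn\chi}{\delta'-1}.
\end{align*}
With \eqref{gain}, this shows that $g\ge c_0\delta_*/(4R)$.

Put $c=\min\{1/3,c_0/(5R)\}$, which does not depend on $\delta$ or $x_0$. The upper limit in Lemma \ref{convert} equals $1+g$, so the lemma applies with $\gamma=1+c\delta_*$. Moreover,
\[
\gamma\delta'\le(1+\delta_*/3)(1+\delta_*/2)\le1+\delta_*\le\delta.
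\]
Hence $\min\{1/\delta',\gamma/\delta\}=\gamma/\delta$, which proves item (2).

For item (3), let $1<\gamma<\dim^*(S)$. By Proposition \ref{free}, there is a free subsystem $(\theta,E)$ of dimension greater than $\gamma$. For large $n$, the values of $X_n^E$ are at least $\theta^{Rn}$ apart, so $H_{\theta^{Rn}}(X_n^E)=n\log\#E+O(1)$. If $\delta\ge R\dim^*(S)$, Lemma \ref{convert} with $\delta'=R$ gives $\dim_HW(x_0,\delta)\ge\gamma/\delta$. We let $\gamma\to\dim^*(S)$. \qed

\section{Proof of Theorem \ref{examples}}\label{sec-ex}

Let $j(h)\in\{1,\dots,\ell\}$ be congruent to $h$ modulo $\ell$. The words $\ui$ of length $n$ correspond bijectively to the integer vectors $(a_0,\dots,a_\ell)\in[0,b^n)^{\ell+1}$ in which $a_1,\dots,a_\ell$ have only the digits $0$ and $1$ in base $b$. The correspondence is such that $r_\ui=b^{-n}|K|$ and
\begin{equation}\label{point}
f_\ui(x_0)=b^{-n}x_0+b^{-n}\Big(a_0+\sum_{h\ge1}a_{j(h)}b^{-N_h}\Big).
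\end{equation}

\smallskip
\noindent\emph{Separation.}
Let $(u_0,\dots,u_\ell)$ be a non-zero integer vector with entries bounded by $b^n$. Put $y=u_0+\sum_hu_{j(h)}b^{-N_h}$, and let $i_0$ be the first index with $N_{i_0}\ge n+2$. We claim that
\begin{equation}\label{sep}
|y|\ge\tfrac12b^{-N_{i_0+\ell}}.
\end{equation}
This is clear if $u_1=\dots=u_\ell=0$. Otherwise, the partial sums $y_i=u_0+\sum_{h\le i}u_{j(h)}b^{-N_h}$, for $i_0\le i\le i_0+\ell$, are not all equal. So one of them is non-zero, and it satisfies $|y_i|\ge b^{-N_i}$. Since $|y-y_i|\le2b^{n-N_{i+1}}\le\frac12b^{-N_i}$, we obtain \eqref{sep}.

Hence $S$ has no exact overlaps. It consists of $2^\ell b$ maps of ratio $1/b$, so $\dim(S)=1+\ell\alpha$. If $N_i=q^i$, then $N_{i_0+\ell}\le q^{\ell+1}(n+2)$, and $S$ is $R$-separated for some $R$.

\smallskip
\noindent\emph{Upper bounds.}
For large $n$, let $i$ be the largest index with $N_i\le\delta n$. We examine the contributions to $f_\ui(x_0)-b^{-n}x_0$ in \eqref{point}. The terms with $h>i$ contribute $O(b^{-\delta n})$. The term $a_0$ and the terms with $h<i$ contribute a bounded element of $b^{-n-N_{i-1}}\Z$.

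The term $h=i$ has the form $\sum_{N_i<p\le N_i+n}\epsilon_pb^{-p}$ with $\epsilon_p\in\{0,1\}$. Its digits with $p\le n$ again contribute an element of $b^{-n-N_{i-1}}\Z$. Those with $p>\delta n$ contribute $O(b^{-\delta n})$. At most $\delta_*n$ digits remain.

So the balls $B(f_\ui(x_0),r_\ui^\delta)$, $\ui\in\Lambda^n$, are covered by $O(b^{n+N_{i-1}}2^{\delta_*n})$ intervals of length $b^{-\delta n}$. Since $N_{i-1}\le\delta nN_{i-1}/N_i$, we get
\[
\dim_HW(x_0,\delta)\le\frac{1+\alpha\delta_*}{\delta}+\limsup_{i\to\infty}\frac{N_{i-1}}{N_i}.
\]
This proves item (2) and the upper bound in item (1).

\smallskip
\noindent\emph{Lower bound in item (1).}
Put $\sigma(\beta)=(1+\alpha\min\{1,\beta-1\})/\beta$. Since $\alpha\le1$, this function is non-increasing on $[1,\infty)$, and $\sigma(1)=1$. Let $N_i=i!$ with $i\ge\delta$ large, and put $n=N_i$ and $j=j(i)$. Define a random word $\uv\in\Lambda^n$ by taking $a_0$ and $a_j$ independent and uniform, and all other coordinates zero.

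Given $a_j$, the point $f_\uv(x_0)$ is uniform on an arithmetic progression of step $b^{-n}$ and length $b^n$. Therefore
\begin{equation}\label{cond}
\PP\big(f_\uv(x_0)\in B(x,\rho)\mid a_j\big)\le3\max\{\rho,b^{-n}\}.
\end{equation}
For $b^{-n}\le\rho\le1$ this is at most $3\rho^{\sigma(\delta)}$.

Now let $\rho=b^{-\beta n}$ with $1\le\beta\le\delta$. By \eqref{point},
\[
f_\uv(x_0)\in b^{-n}x_0+b^{-n-N_{i-1}}\Z+b^{-2n}a_j+O(b^{-\delta n}).
\]
If $f_\uv(x_0)\in B(x,\rho)$, then the number $b^{-2n}a_j\in[0,b^{-n})$ lies in one of $O(b^{N_{i-1}})$ fixed intervals of length $O(\rho)$. It lies in each of them with probability $O(2^{-n\min\{1,\beta-1\}})$. Combining this with \eqref{cond}, we obtain
\[
\PP\big(f_\uv(x_0)\in B(x,\rho)\big)\le Cb^{N_{i-1}}\rho^{\sigma(\beta)}\le Cb^{N_{i-1}}\rho^{\sigma(\delta)}.
\]
Since $N_{i-1}=o(n)$, Proposition \ref{mass} gives $\dim_HW(x_0,\delta)\ge\sigma(\delta)$. \qed

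\end{document}
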